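\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Halo}{\mathcal{H}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
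\newcommand{\NJ}{\widehat V_{\mathrm{NJ}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Kernel Neyman Jackknife: Minimax Conservative\\ Variance Estimation under Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Neyman Jackknife of Park and Wager gives conservative variance estimates for arbitrary treatment-effect estimators under interference. However, it requires a spectral gap for each design, and it pays for the boundary of every deleted set. In this paper, we introduce the ``Kernel Neyman Jackknife,'' which is finite-sample conservative for any known design and any treatment-effect estimator, involves no spectral gap, and replaces sharp deletions by an arbitrary correlation kernel. We then show that its accuracy cannot be improved. For inverse-propensity weighting under the Bernoulli design and a fourth-moment condition, we determine up to constants the minimax risk over all conservative variance estimators, for every bounded-degree interference graph and every level of effect heterogeneity. The risk is the value of a semidefinite program, and our estimator attains it. On $d$-dimensional lattices with constant effects, the optimal relative error is $n^{-2/(d+4)}$, whereas the drop-and-recompute Neyman Jackknife cannot beat $n^{-1/(d+2)}$. On expanders, no conservative variance estimator is consistent, even when the treatment effect is constant.
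\end{abstract}

\section{Introduction}
The design-based variance of a treatment-effect estimator involves products of potential outcomes that are never observed together. Since \citet{neyman}, the standard response has been to seek a variance estimator that is conservative in expectation for every table of potential outcomes. In the absence of interference, this requirement costs little: Neyman's estimator is unbiased and consistent when the treatment effect is constant. Under interference, the cost is much less well understood.

Recently, \citet{pw} gave a general construction of conservative variance estimators. Their Neyman Jackknife masks a random set of treatments, recomputes the estimator without the affected outcomes, and divides the squared change by the spectral gap of an associated Markov chain. Their main theorem shows that the result is conservative for any estimator, viewed as a black box. Two difficulties remain. First, the spectral gap must be derived for each design, which they leave open for adaptive designs. Second, small deleted sets lead to boundary bias while large ones lead to noise, and it is not clear whether the resulting tradeoff is inherent in the problem.

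In this paper, we address both points. We prove a vector-valued form of the Efron--Stein inequality that holds under any design, and use it to build the ``Kernel Neyman Jackknife.'' This estimator is a kernel quadratic form in jackknife pseudo-values, plus an observable correction that makes it exactly conservative (Theorem~\ref{main}). For stable estimators, linear or not, the correction is no larger in order than the error that the kernel incurs anyway (Theorem~\ref{rate}).

We then show that this construction is optimal among all conservative variance estimators, whatever their form (Theorem~\ref{minimax}). Consider the inverse-propensity weighted estimator under the Bernoulli design. Let $L$ be the Laplacian of the dependency graph $G$ of the $n$ outcomes, assumed to have bounded degree, and let $s$ bound the standard deviation of the individual treatment effects. The minimax error for estimating $n\Var(\hat\tau)$ conservatively is of order
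\begin{equation}\label{eq:rho}
\rho(G,s)=\min_{K}\left\{\frac{\tr(LK)}{n}+\frac{\|K\|_F}{n}+s^2\|K\|_{\op}\right\},
\end{equation}
where $K$ ranges over $n\times n$ correlation matrices. The minimizer is the kernel to use, and the dual solution supplies the least favorable potential outcomes. With constant effects, the optimal rate is $n^{-2/5}$ for time series and $n^{-1/3}$ for planar lattices. The corresponding rates of \citet{pw} are $n^{-1/3}$ and $n^{-1/4}$, and we prove that no fixed choice of deleted sets improves them.

\subsection{Related Work}
Besides \citet{pw}, the closest work concerns quadratic variance bounds for linear estimators. Building on \citet{aronow}, \citet{harshaw} characterize the admissible quadratic bounds and select among them by convex optimization. \citet{klosin} extend Neyman's estimator to general designs. They also show that when the graph of jointly unobservable outcomes is connected, the only valid quadratic estimator that is exact under the sharp null is $\hat\tau^2$. Theorem~\ref{minimax} can be read as a quantitative version of this obstruction that covers all estimators. \citet{kandiros} and \citet{karwa} study minimax estimation of the treatment effect itself. We are not aware of earlier minimax rates for conservative variance estimation under interference.

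A second line of work uses heteroskedasticity and autocorrelation consistent (HAC) estimators. The network HAC estimator of \citet{leung22} is consistent under constant effects but can be anti-conservative otherwise. Positive semidefinite kernels appear in \citet{kojevnikov} and, with asymptotic conservativeness, in \citet{gao}. \citet{leung23} shows that cluster-robust inference requires clusters of low conductance, and relates this to the Laplacian spectrum. In time series, the advantage of smooth kernels and tapered deletion is classical, as is the rate $n^{-2/5}$ for positive semidefinite kernels \citep{kunsch,andrews}. What we add is a finite-sample guarantee for black-box estimators, and a lower bound that is not restricted to kernel or cluster methods.

Our tools have several precedents. We follow the martingale proof \citep{rhee} of the inequality of \citet{efronstein}, and \citet{pw} use martingale differences in their bias analysis. Couplings of conditional laws are standard in concentration inequalities for dependent variables \citep{chazottes,pemantle}. The final step of our lower bound is the argument of \citet{chapman}.

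\section{The Kernel Neyman Jackknife}
Section~\ref{setting} fixes the model, and Section~\ref{construct} defines our estimator. We write $|x|$ for the Euclidean norm, $\|\cdot\|_p$ for the $L^p$ norm, and $\|\cdot\|_F$, $\|\cdot\|_{\op}$ for the Frobenius and operator norms. A correlation matrix is a positive semidefinite matrix with unit diagonal.

\subsection{Problem Setting}\label{setting}
We work in the model of \citet{pw}, with randomization units $j\in[m]$ and outcome units $i\in[n]$.

\begin{assumption}[Known design]\label{a:design}
The vector $\W=(W_1,\dots,W_m)$ has a known law $\pi$. Either $\pi$ is an arbitrary law on $\{0,1\}^m$, or the $W_j$ are independent with values in arbitrary measurable spaces.
\end{assumption}

\begin{assumption}[Known exposure sets]\label{a:exposure}
Each outcome satisfies $Y_i=Y_i(\W_{\N_i})$ for a known set $\N_i\subseteq[m]$, and each $j$ belongs to at least one $\N_i$.
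\end{assumption}

We call the collection of functions $Y_i(\cdot)$ the table of potential outcomes, and call $(\W_{\N_i},Y_i)$ the record of unit $i$. The halo of $A\subseteq[m]$ is $\Halo_A=\{i:\N_i\cap A\neq\emptyset\}$, so that records outside $\Halo_A$ are functions of $\W_{-A}$. The treatment-effect estimator $\hat\tau=f$ is any function of the records. All statistics are assumed to be square-integrable, which is automatic for binary designs. A statistic $\widehat V$ is conservative if $\E_\pi[\widehat V]\geq\Var_\pi(f)$ for every table.

Given a rule that draws $S\subseteq[m]$, and proxies $f^{(-A)}$ depending only on $\W_{-A}$, the Neyman Jackknife is
\begin{equation}\label{eq:NJ}
\NJ=\frac1\lambda\,\E\big[(f-f^{(-S)})^2\mid\W\big].
\end{equation}
Here $\lambda$ is the spectral gap of the chain that redraws $\W_S$ given $(S,\W_{-S})$. If $\W$ has independent entries and $S$ is independent of $\W$, then $\lambda=\min_j\Pr(j\in S)$. \citet[Theorems 1 and 11]{pw} prove that $\NJ$ is conservative.

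\subsection{Constructing the Kernel Neyman Jackknife}\label{construct}
In place of a single random set, we use one set for each randomization unit.

\begin{definition}[Sequential deletion rule]\label{d:rule}
A sequential deletion rule draws, for each $j\in[m]$, a set $S_j\subseteq[m]$ from a known law given $\W$, in such a way that $(S_j,\W_{-S_j})$ is independent of $W_j$ given $\W_{<j}$. We write $D_j=\Halo_{S_j}$.
\end{definition}

With independent entries we take $S_j=\{j\}$. Lemma~\ref{exist} below provides a rule for every binary design.

\begin{definition}[Kernel Neyman Jackknife]\label{d:KNJ}
The estimator takes a sequential deletion rule and two further inputs:
\begin{enumerate}
\item For each $D\subseteq[n]$, a proxy $f^D$ and pseudo-values $(\phi_i^D)_{i\notin D}$, all computed from the records outside $D$, with $f^\emptyset=f$. We set $\phi_i^D=0$ for $i\in D$ and $\phi=\phi^\emptyset$. By default, $f^D$ recomputes $f$ without the units in $D$, and $\phi_i^D=f^D-f^{D\cup\{i\}}$.
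\item An $n\times n$ correlation matrix $K$ and, for each $j$, an anchor $a_j\in[n]$ and a number $\epsilon_j\in(0,1]$.
\end{enumerate}
The Kernel Neyman Jackknife variance estimator is
\begin{equation}\label{eq:KNJ}
\widehat V_K=\phi'K\phi+\sum_{j=1}^m\frac{r_j^2}{\epsilon_j},\qquad
r_j=\E\Big[f-f^{D_j}-\sqrt{1-\epsilon_j}\,\sum_{i=1}^nK_{a_ji}\big(\phi_i-\phi_i^{D_j}\big)\ \Big|\ \W\Big].
\end{equation}
\end{definition}

The first term is a HAC estimator applied to the pseudo-values. The residual $r_j$ measures how much of the effect of deleting $D_j$ that term fails to capture. Our first main result holds for all choices of the inputs.

\begin{theorem}\label{main}
Under Assumptions~\ref{a:design} and~\ref{a:exposure}, the estimator \eqref{eq:KNJ} satisfies
\[
\E_\pi[\widehat V_K]\geq\Var_\pi(f)+H_K\geq \Var_\pi(f),\qquad H_K=\E_\pi[\phi]'K\,\E_\pi[\phi].
\]
\end{theorem}

The expectation in $r_j$ is over $S_j$ only. By Jensen's inequality, the theorem remains true if it is replaced by a Monte Carlo average. Taking $\phi=0$ and $\epsilon_j=1$ gives $\sum_j(f-\E[f^{D_j}\mid\W])^2$, which is already a conservative jackknife for every design with no spectral gap to compute.

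\section{Theoretical Machinery of the Kernel Neyman Jackknife}
In this section, we prove Theorem~\ref{main} and relate it to the Neyman Jackknife. For a scalar or vector random variable $F$, define the martingale differences
\[
\Delta_jF=\E[F\mid\W_{\leq j}]-\E[F\mid\W_{<j}].
\]
We have $\E|\Delta_jF|^2\leq\E|F|^2$, and if $F$ is a function of $\W$, then $\sum_j\E|\Delta_jF|^2=\E|F|^2-|\E F|^2$. Definition~\ref{d:rule} gives
\begin{equation}\label{eq:kill}
\Delta_jF=0\quad\text{whenever $F$ is a function of $(S_j,\W_{-S_j})$.}
\end{equation}
The key observation is that a single vector-valued statistic can account for all $m$ martingale differences of $f$, each in its own direction.

\begin{theorem}\label{vector}
Let $\W$ have any law. Let $f,r_1,\dots,r_m$ be real functions of $\W$, let $X$ be an $\mathbb R^k$-valued function of $\W$, and fix $u_1,\dots,u_m\in\mathbb R^k$ with $|u_j|\leq1$. Suppose that $r_j=0$ whenever $|u_j|=1$, and that
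\[
\Delta_j\big(f-\ip{u_j}{X}-r_j\big)=0\quad\text{for all }j.
\]
Then
\[
\E|X|^2+\sum_{j:|u_j|<1}\frac{\E[r_j^2]}{1-|u_j|^2}\geq\Var(f)+|\E X|^2.
\]
\end{theorem}
\begin{proof}
We have $\Delta_jf=\ip{u_j}{\Delta_jX}+\Delta_jr_j$. Cauchy--Schwarz with the unit vector $(u_j,\sqrt{1-|u_j|^2})$ gives
\[
(\Delta_jf)^2\leq|\Delta_jX|^2+\frac{(\Delta_jr_j)^2}{1-|u_j|^2},
\]
where the last term is absent if $|u_j|=1$. Take expectations and sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $K_{ii'}=\ip{v_i}{v_{i'}}$ with unit vectors $v_i$. Let $X^D=\sum_i\phi_i^Dv_i$, $X=X^\emptyset$ and $u_j=\sqrt{1-\epsilon_j}\,v_{a_j}$. Then $|X|^2=\phi'K\phi$, $|\E X|^2=H_K$, and
\[
f-\ip{u_j}{X}-r_j=\E\big[f^{D_j}-\ip{u_j}{X^{D_j}}\mid\W\big].
\]
By \eqref{eq:kill} and the tower property, $\Delta_j$ annihilates the right-hand side. Theorem~\ref{vector} concludes the proof.
\end{proof}

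For independent designs, Theorem~\ref{vector} accounts for every conservative jackknife that is a fixed quadratic form in the recomputations.

\begin{proposition}\label{iff}
Let $\W$ have independent, nondegenerate entries. Fix $c_A\in\mathbb R^k$ for $A\subseteq[m]$, and let $X=\sum_Ac_A(f-f^{(-A)})$. Then $\E|X|^2\geq\Var(f)$ holds for all $f$ and all proxies if and only if, for each $j$, there is a vector $u_j$ with
\[
|u_j|\leq1,\qquad \sum_A\ip{u_j}{c_A}=1,\qquad \ip{u_j}{c_A}=0\ \text{ whenever }j\notin A.
\]
\end{proposition}
\begin{proof}
If $u_j$ exists, then $f-\ip{u_j}{X}=\sum_{A\ni j}\ip{u_j}{c_A}f^{(-A)}$ does not depend on $W_j$, and Theorem~\ref{vector} applies with $r_j=0$. Conversely, let $f$ be a function of $W_j$ with mean zero and variance one. Take $f^{(-A)}=0$ for $A\ni j$, and $f^{(-A)}=z_Af$ with arbitrary $z_A\in\mathbb R$ otherwise. Then $|\sum_Ac_A-\sum_{A\not\ni j}z_Ac_A|\geq1$. Hence the component $c^\perp$ of $\sum_Ac_A$ orthogonal to $\{c_A:j\notin A\}$ has norm at least one, and we take $u_j=c^\perp/|c^\perp|^2$.
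\end{proof}

When $S$ is independent of $\W$, the Neyman Jackknife is the special case in which the $c_A$ are orthogonal with $|c_A|^2=\Pr(S=A)/\lambda$. Here $u_j=\sum_{A\ni j}c_A/\sum_{A\ni j}|c_A|^2$. For a general design and rule, \citet[Lemma 4]{pw} show that $\Var(f)\leq\lambda^{-1}\E[\Var(f\mid S,\W_{-S})]$, and Theorem~\ref{vector} may be applied to each conditional design. The choice $X=f-f^{(-S)}$, $u_j=1$, $r_j=0$ recovers their Theorem~1, while the choice $S=[m]$ removes $\lambda$.

It remains to construct deletion rules. Let $e_k(w_{<k})=\Pr(W_k=1\mid\W_{<k}=w_{<k})$, and represent the design as $W_k=\one\{U_k\leq e_k(\W_{<k})\}$ with independent uniform variables $U_k$.

\begin{lemma}\label{exist}
Let $\pi$ be any law on $\{0,1\}^m$. For $z\in\{0,1\}$, let $\W^z$ be the path that equals $\W$ before step $j$, takes the value $z$ at step $j$, and continues using $U_{j+1},\dots,U_m$. Let $S_j=\{k:W_k^0\neq W_k^1\}$, with $S_j=\emptyset$ if $e_j(\W_{<j})\in\{0,1\}$. This is a sequential deletion rule. If each $e_k$ is a nonincreasing function of $\sum_{l<k}w_l$, then $|S_j|\leq2$.
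\end{lemma}
\begin{proof}
The pair $(S_j,\W_{-S_j})$ is a function of $(\W_{<j},U_{j+1},\dots,U_m)$, which is independent of $U_j$. This proves the first claim. For the second, $\W^1$ leads by one treated unit after step $j$. At the next disagreement, monotonicity forces $W_k^1=0$ and $W_k^0=1$. The counts are then equal, and the paths agree thereafter.
\end{proof}

Given $\W$, the $U_k$ are independent and uniform on known intervals, so $S_j$ can be simulated by rerunning the assignment algorithm. The second claim covers complete randomization and the biased coin design of \citet{efron71}.

\section{Bias-Variance Analysis}
We now study the accuracy of $\widehat V_K$. From here on, the table may be random, independently of $\W$ and the $S_j$. A fixed table is a special case. The target is still the design-based variance $V=\Var_\pi(f)$ of the realized table: $\E_\pi$ and $\Var_\pi$ condition on the table, while $\|\cdot\|_p$ averages over everything. We make no assumption on the form of $f$ beyond the following.

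\begin{assumption}[Stability]\label{a:stable}
There are a constant $B\geq1$ and weights $t_{ij}\in[0,1]$, with $t_{a_jj}=1$ and all row and column sums at most $B$, such that for all $i$ and $j$,
\[
\big\|\phi_i\one\{i\in D_j\}\big\|_4\leq\frac{Bt_{ij}}n,\qquad
\big\|(\phi_i-\phi_i^{D_j})\one\{i\notin D_j\}\big\|_4\leq\frac B{n^2},\qquad
\Big\|f-f^{D_j}-\sum_{i\in D_j}\phi_i\Big\|_4\leq\frac B{n^2}.
\]
\end{assumption}

Given $K$, we choose $\epsilon_j=\min\{1,\delta_j+\kappa_j\}$ and define the error level $\Err_K$, where
\begin{equation}\label{eq:tuning}
\delta_j=\sum_it_{ij}(1-K_{a_ji}),\qquad \kappa_j=\Big(\frac1n\sum_iK_{a_ji}^2\Big)^{1/2},\qquad \Err_K=\frac1n\sum_j\delta_j+\frac{\|K\|_F}n.
\end{equation}

\begin{theorem}\label{rate}
Under Assumptions~\ref{a:design}--\ref{a:stable}, for every correlation matrix $K$,
\[
n\,\big\|\widehat V_K-V-H_K\big\|_2\lesssim\Err_K+\sqrt{\Err_K\cdot n\|H_K\|_2},
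\]
with an implicit constant depending only on $B$.
\end{theorem}

The term $H_K$ plays the role of Neyman's heterogeneity term. We give three settings in which the theorem applies.

\begin{example}[Independent randomization]\label{ex:indep}
Let $\W$ have independent entries, and suppose that $|\N_i|\leq h_\star$ and $|\Halo_{\{j\}}|\leq h_\star$. Take $S_j=\{j\}$, $t_{ij}=\one\{j\in\N_i\}$ and any $a_j\in\Halo_{\{j\}}$. The dependency graph $G$ joins $i\neq i'$ when $\N_i\cap\N_{i'}\neq\emptyset$. Its Laplacian $L$ satisfies $\tr(LK)=\sum_i\sum_{i'\sim i}(1-K_{ii'})$, so
\begin{equation}\label{eq:EK}
\Err_K\leq \big(h_\star\tr(LK)+\|K\|_F\big)/n.
\end{equation}
For the default pseudo-values, telescoping shows that Assumption~\ref{a:stable} holds if $\|\phi_i^D\|_4=O(n^{-1})$ and $\|\phi_i^D-\phi_i^{D\cup\{i'\}}\|_4=O(n^{-2})$ for $i\neq i'$ and $|D|\leq h_\star$. This includes any function of averages of bounded unit-level statistics that has bounded first and second derivatives.
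\end{example}

\begin{example}[Averages]\label{ex:mean}
Let $f=n^{-1}\sum_i\psi_i$, where $\psi_i$ depends on record $i$ and $\E[\psi_i^4\mid\W]=O(1)$. Let $f^D$ be the average outside $D$, with $f^{[n]}=0$, and use $\phi_i^D=(\psi_i-f^D)/n$ for $i\notin D$. Then
\[
f-f^D=\frac1n\sum_{i\in D}(\psi_i-f^D),\qquad
f-f^D-\sum_{i\in D}\phi_i=\frac{|D|}n(f-f^D),
\]
and $\phi_i-\phi_i^D=(f^D-f)/n$ for $i\notin D$. Under any design, the three bounds of Assumption~\ref{a:stable} therefore hold for weights $t_{ij}\geq\Pr(i\in D_j)^{1/8}$ with bounded row and column sums, since then $\|\,|D_j|\,\|_8\leq\sum_it_{ij}$.
\end{example}

\begin{example}[Sequential designs with finite memory]
In Example~\ref{ex:mean}, let $m=n$ and $i\in\N_i\subseteq\{i-\ell,\dots,i\}$. Suppose that each $e_k\in[\eta,1-\eta]$ depends only on the last $\ell$ assignments. The two paths in Lemma~\ref{exist} agree at each later step with conditional probability at least $2\eta$, and they merge after $\ell$ consecutive agreements. We may thus take $a_j=j$ and $t_{ij}$ decaying geometrically in $|i-j|$. The kernel $K_{ii'}=\exp(-(i-i')^2/b^2)$ has $\Err_K\lesssim b^{-2}+\sqrt{b/n}$ for $b\geq1$, which is $O(n^{-2/5})$ at $b=n^{1/5}$.
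\end{example}

\citet[Proposition 14]{pw} prove asymptotic coverage for inverse-propensity weighting. Theorem~\ref{rate} gives it for all stable estimators.

\begin{corollary}\label{cover}
Consider a sequence of fixed tables in the setting of Example~\ref{ex:indep}, with Assumption~\ref{a:stable} holding for a fixed $B$. If $V\gtrsim1/n$ and $\Err_K\to0$, then for any $\alpha\in(0,1)$,
\[
\liminf_{n\to\infty}\Pr\Big(|f-\E f|\leq z_{1-\alpha/2}\sqrt{\widehat V_K}\Big)\geq1-\alpha.
\]
\end{corollary}

\section{Minimax Optimality in Network Experiments}
Section~\ref{sec:minimax} shows that the Kernel Neyman Jackknife is minimax up to constants. Section~\ref{sec:graphs} evaluates the minimax risk on specific graphs and compares it with the risk of the Neyman Jackknife.

Throughout, the $W_j\sim\mathrm{Ber}(\pi_j)$ are independent with $\pi_j\in[\eta,1-\eta]$, and the exposure sets satisfy $2\leq|\N_i|\leq h_\star$ and $|\Halo_{\{j\}}|\leq h_\star$. Implicit constants depend only on $\eta$ and $h_\star$. Let $T_i$ and $C_i$ indicate that $\N_i$ is fully treated and fully in control. Let $p_i,q_i$ be their probabilities, and let $y_i(1),y_i(0)$ be the corresponding potential outcomes. With $\tau_i=y_i(1)-y_i(0)$, we estimate the global average treatment effect $\tau=n^{-1}\sum_i\tau_i$ by
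\[
f=\frac1n\sum_{i=1}^n\psi_i,\qquad \psi_i=\Big(\frac{T_i}{p_i}-\frac{C_i}{q_i}\Big)Y_i.
\]

\subsection{The Minimax Risk}\label{sec:minimax}
For $s\in[0,1]$, let $\mathcal P(s)$ be the class of laws of the table such that
\[
\max_{i,w}\|y_i(w)\|_4\leq1,\qquad \Big\|\frac1n\sum_i(\tau_i-\tau)^2\Big\|_2\leq s^2.
\]
This class contains every fixed table bounded by one whose effects have standard deviation at most $s$. Define
\[
\Risk(G,s)=\inf_{\widehat V\text{ conservative}}\ \sup_{\mathcal P(s)}\ n\,\|\widehat V-V\|_2,
\]
where $\widehat V$ may be any measurable function of $(\W,\Y)$. Let $\Risk_\infty(G)$ be the same quantity with the supremum restricted to fixed tables that are bounded by one and have constant effects. Recall $\rho(G,s)$ from \eqref{eq:rho}.

\begin{theorem}\label{minimax}
For all exposure sets as above and all $s\in[0,1]$,
\[
\Risk(G,s)\asymp\rho(G,s).
\]
The upper bound is attained by $\widehat V_K$, with $K$ a minimizer in \eqref{eq:rho} and the inputs of Examples~\ref{ex:indep} and~\ref{ex:mean}. Moreover, with $\rho=\rho(G,0)$,
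\[
\frac{\rho}{\log(2+1/\rho)}\lesssim\Risk_\infty(G)\lesssim\rho.
\]
\end{theorem}

The three terms of $\rho$ are the bias from discounting neighboring pairs, the noise of the quadratic form, and the bias from heterogeneity. The lower bound rests on the fact that neighbors in $G$ are never observed in opposite arms. As a result, the data cannot tell whether a covariance between neighbors comes from their baselines or from their treatment effects, although the variance depends on the answer. The dual of \eqref{eq:rho} tells us how to exploit this ambiguity while keeping all observable changes too small to detect.

\subsection{Lattices and Expanders}\label{sec:graphs}
Let $0=\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $L$.

\begin{proposition}\label{spectral}
Let $\rho_\star=\min_{k\in[n]}\{\lambda_k+k^{-1/2}+s^2n/k\}$. Then $\rho(G,s)\geq\rho_\star/4$. If $G$ is vertex-transitive, then also $\rho(G,s)\leq\rho_\star$.
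\end{proposition}

By the lattice model, we mean that both types of units are the $n$ points of a $d$-dimensional discrete torus of side at least five, and that $\N_i$ consists of $i$ and its $2d$ nearest neighbors.

\begin{corollary}\label{graphs}
In the lattice model, $\Risk(G,s)\asymp n^{-2/(d+4)}+s^{4/(d+2)}$. For any sequence of graphs with $\lambda_2$ bounded away from zero, $\Risk_\infty(G)$ is bounded away from zero.
\end{corollary}

On expanders, then, one must choose between conservativeness and consistency under constant effects. Asking only for asymptotic conservativeness does not help. The proof of Theorem~\ref{minimax} gives a law in $\mathcal P(0)$ and a second law whose data are contiguous to it, under which $nV$ concentrates at a value larger by a constant. Any estimator that is consistent under the first law thus underestimates the variance under the second with probability tending to one.

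Finally, we show that the gain over the Neyman Jackknife cannot be recovered by a better choice of deleted sets.

\begin{proposition}\label{NJlower}
Consider the lattice model with $\pi_j=1/2$ and $n$ large. Let $\NJ$ use any rule $S$ independent of $\W$ with $\lambda>0$ and $\Halo_S\neq[n]$, and let $f^{(-A)}$ be the average of the $\psi_i$ outside $\Halo_A$. Then there is a fixed table with $y_i(1)=y_i(0)\in\{-1,1\}$ for which
\[
n\,\|\NJ-V\|_2\gtrsim n^{-1/(d+2)}.
\]
\end{proposition}

On the same tables, Theorem~\ref{minimax} and Corollary~\ref{graphs} give $n\|\widehat V_K-V\|_2\lesssim n^{-2/(d+4)}$, which is polynomially smaller in every dimension.

\section{Discussion}
We introduced a jackknife that is conservative in finite samples for any known design and any treatment-effect estimator. For Bernoulli experiments on bounded-degree graphs, its error matches a lower bound that applies to every conservative variance estimator.

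We close with the limits of these results. First, the lower bound uses Gaussian tables. For fixed, uniformly bounded tables with constant effects, our bounds differ by a factor of $\log(2+1/\rho)$, which we have not been able to remove. Second, Theorem~\ref{main} covers complete randomization, but Theorem~\ref{rate} gives no useful rate there, since the second unit in $S_j$ need not be close to $j$. Finally, we have not optimized the dependence of the constants on the degree, and we leave a numerical comparison at moderate sample sizes to future work.

\begin{thebibliography}{99}
\small
\bibitem[Andrews(1991)]{andrews} D. Andrews. Heteroskedasticity and autocorrelation consistent covariance matrix estimation. \emph{Econometrica}, 59:817--858, 1991.
\bibitem[Aronow and Samii(2017)]{aronow} P. Aronow and C. Samii. Estimating average causal effects under general interference, with application to a social network experiment. \emph{Ann. Appl. Stat.}, 11:1912--1947, 2017.
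\bibitem[Burkholder(1973)]{burkholder} D. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1:19--42, 1973.
\bibitem[Chapman and Robbins(1951)]{chapman} D. Chapman and H. Robbins. Minimum variance estimation without regularity assumptions. \emph{Ann. Math. Stat.}, 22:581--586, 1951.
\bibitem[Chazottes et~al.(2007)]{chazottes} J.-R. Chazottes, P. Collet, C. K\"ulske, and F. Redig. Concentration inequalities for random fields via coupling. \emph{Probab. Theory Related Fields}, 137:201--225, 2007.
\bibitem[Efron(1971)]{efron71} B. Efron. Forcing a sequential experiment to be balanced. \emph{Biometrika}, 58:403--417, 1971.
\bibitem[Efron and Stein(1981)]{efronstein} B. Efron and C. Stein. The jackknife estimate of variance. \emph{Ann. Statist.}, 9:586--596, 1981.
\bibitem[Gao and Ding(2025)]{gao} M. Gao and P. Ding. Causal inference in network experiments: Regression-based analysis and design-based properties. \emph{J. Econometrics}, 252:106119, 2025.
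\bibitem[Harshaw et~al.(2026)]{harshaw} C. Harshaw, J. Middleton, and F. S\"avje. Optimized variance estimation under interference and complex experimental designs. \emph{J. Amer. Statist. Assoc.}, 2026.
\bibitem[Kandiros et~al.(2026)]{kandiros} V. Kandiros, C. Harshaw, and F. S\"avje. A design-based minimax theory for network experiments. arXiv:2608.04909, 2026.
\bibitem[Karwa and Airoldi(2026)]{karwa} V. Karwa and E. Airoldi. Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560, 2026.
\bibitem[Klosin and Roth(2026)]{klosin} S. Klosin and J. Roth. Simple standard errors for complicated (quasi-)experimental designs. arXiv:2610.12674, 2026.
\bibitem[Kojevnikov(2021)]{kojevnikov} D. Kojevnikov. The bootstrap for network dependent processes. arXiv:2101.12312, 2021.
\bibitem[K\"unsch(1989)]{kunsch} H. K\"unsch. The jackknife and the bootstrap for general stationary observations. \emph{Ann. Statist.}, 17:1217--1241, 1989.
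\bibitem[Leung(2022)]{leung22} M. Leung. Causal inference under approximate neighborhood interference. \emph{Econometrica}, 90:267--293, 2022.
\bibitem[Leung(2023)]{leung23} M. Leung. Network cluster-robust inference. \emph{Econometrica}, 91:641--667, 2023.
\bibitem[McLeish(1974)]{mcleish} D. McLeish. Dependent central limit theorems and invariance principles. \emph{Ann. Probab.}, 2:620--628, 1974.
\bibitem[Neyman(1923)]{neyman} J. Neyman. Sur les applications de la th\'eorie des probabilit\'es aux exp\'eriences agricoles: Essai des principes. \emph{Roczniki Nauk Rolniczych}, 10:1--51, 1923.
\bibitem[Park and Wager(2026)]{pw} B. Park and S. Wager. Neyman Jackknife: Design-based variance estimation for causal inference under interference. arXiv:2604.24017, 2026.
\bibitem[Pemantle and Peres(2014)]{pemantle} R. Pemantle and Y. Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.}, 23:140--160, 2014.
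\bibitem[Rhee and Talagrand(1986)]{rhee} W. Rhee and M. Talagrand. Martingale inequalities and the jackknife estimate of variance. \emph{Statist. Probab. Lett.}, 4:5--6, 1986.
\end{thebibliography}

\newpage
\appendix
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thetheorem}{S\arabic{theorem}}
\renewcommand{\theHequation}{S\arabic{equation}}
\renewcommand{\theHtheorem}{S\arabic{theorem}}
\setcounter{equation}{0}
\setcounter{theorem}{0}

\section{Proofs of Theoretical Results}

\subsection{Proofs for Section 4}

\begin{proof}[Proof of Theorem~\ref{rate}]
We may assume that $\|H_K\|_2<\infty$. Take the $S_j$ to be independent given $\W$, and let $\Delta_j$ also condition on the table. Note that $\|\Delta_jF\|_4\leq2\|F\|_4$. With $v_i$ and $X^D$ as in the proof of Theorem~\ref{main}, write
\[
w_j=v_{a_j},\qquad \alpha_j=f-f^{D_j},\qquad c_{ij}=\phi_i-\phi_i^{D_j},\qquad d_j=X-X^{D_j}=\sum_ic_{ij}v_i.
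\]
By \eqref{eq:kill}, $\Delta_jf=\Delta_j\alpha_j$ and $\Delta_jX=\Delta_jd_j$. Assumption~\ref{a:stable} gives $\|\alpha_j\|_4\lesssim1/n$. Let $\kappa=\|K\|_F/n\geq n^{-1/2}$. Each unit is an anchor at most $B$ times, so $m\leq Bn$ and, by Cauchy--Schwarz, $\sum_j\kappa_j\leq Bn\kappa$.

\emph{Step 1: $d_j$ is nearly parallel to $w_j$.} Let $\zeta_j=d_j-\alpha_jw_j$. Then
\[
\zeta_j=\sum_{i\in D_j}\phi_i(v_i-w_j)+\sum_i\xi_{ij}v_i,\qquad
\xi_{ij}=c_{ij}\one\{i\notin D_j\}-\one\{i=a_j\}\Big(\alpha_j-\sum_{i'\in D_j}\phi_{i'}\Big),
\]
and $\|\xi_{ij}\|_4\leq2B/n^2$. We have $\ip{w_j}{v_i-w_j}=K_{a_ji}-1$ and $\sum_i|K_{a_ji}|\leq n\kappa_j$. Also, $(\sum_it_{ij}|v_i-w_j|)^2\leq2B\delta_j$ and
\[
\Big\|\sum_i\xi_{ij}v_i\Big\|_4^2=\Big\|\sum_{i,i'}\xi_{ij}\xi_{i'j}K_{ii'}\Big\|_2\lesssim\frac1{n^4}\sum_{i,i'}|K_{ii'}|\leq\frac\kappa{n^2}.
\]
Together these give
\begin{equation}\label{eq:zeta}
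\|\ip{w_j}{\zeta_j}\|_4\lesssim\frac{\delta_j+\kappa_j}n,\qquad \|\zeta_j\|_4^2\lesssim\frac{\delta_j+\kappa}{n^2}.
\end{equation}

\emph{Step 2: the correction.} The residual $r_j$ is a conditional expectation of
\[
\alpha_j-\sqrt{1-\epsilon_j}\,\ip{w_j}{d_j}=\big(1-\sqrt{1-\epsilon_j}\big)\alpha_j-\sqrt{1-\epsilon_j}\,\ip{w_j}{\zeta_j}.
\]
Since $\delta_j+\kappa_j\leq(2B+1)\epsilon_j$, \eqref{eq:zeta} gives $\|r_j\|_4\lesssim\epsilon_j/n$. Thus
\[
\Big\|\sum_j\frac{r_j^2}{\epsilon_j}\Big\|_2\lesssim\frac1{n^2}\sum_j\epsilon_j\lesssim\frac{\Err_K}n.
\]

\emph{Step 3: the bias.} Since $\Delta_jX=w_j\Delta_jf+\Delta_j\zeta_j$,
\[
\E_\pi|X|^2-H_K-V=\sum_j\E_\pi\big[2\Delta_jf\cdot\Delta_j\ip{w_j}{\zeta_j}+|\Delta_j\zeta_j|^2\big].
\]
By H\"older's inequality and \eqref{eq:zeta}, this has $L^2$ norm $\lesssim n^{-2}\sum_j(\delta_j+\kappa_j+\kappa)\lesssim\Err_K/n$.

\emph{Step 4: the variance.} Let $\bar t_{ij}=t_{ij}+1/n$. These weights have row and column sums at most $2B$, and $\|c_{ij}\|_4\leq B\bar t_{ij}/n$. In particular, $\|d_j\|_4\lesssim1/n$. Put $\omega_i=\sum_jc_{ij}^2/\bar t_{ij}$, so that $\|\omega_i\|_2\lesssim n^{-2}$. Cauchy--Schwarz gives $\sum_j\ip X{d_j}^2\leq2B\sum_i\omega_i\ip X{v_i}^2$. By \eqref{eq:kill}, $\Delta_j|X|^2=\Delta_j(2\ip X{d_j}-|d_j|^2)$. Hence
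\begin{equation}\label{eq:fluct}
\E\Var_\pi(|X|^2)\leq\sum_j\E\big(2\ip X{d_j}-|d_j|^2\big)^2\lesssim\sum_i\E\big[\omega_i\ip X{v_i}^2\big]+n^{-3}.
\end{equation}
Split $X=(X-\bar X)+\bar X$ with $\bar X=\E_\pi X$. The inequality of \citet{burkholder} implies $\|\sum_jM_j\|_4^2\lesssim\sum_j\|M_j\|_4^2$ for martingale differences $M_j$. Therefore
\[
\|\ip{X-\bar X}{v_i}\|_4^2\lesssim\sum_j\|\ip{d_j}{v_i}\|_4^2\lesssim\frac1{n^2}\sum_j\Big(\sum_{i'}\bar t_{i'j}|K_{ii'}|\Big)^2\lesssim\frac1{n^2}\sum_{i'}K_{ii'}^2,
\]
so $X-\bar X$ contributes $O(\kappa^2/n^2)$ to \eqref{eq:fluct}. Since $|\bar X|^2=H_K$,
\[
\sum_i\omega_i\ip{\bar X}{v_i}^2\leq H_K\Big\|\sum_i\omega_iv_iv_i'\Big\|_F=H_K\Big(\sum_{i,i'}\omega_i\omega_{i'}K_{ii'}^2\Big)^{1/2},
\]
whose expectation is $O(\|H_K\|_2\,\kappa/n)$. Finally, $n^{-3}\leq\kappa^2/n^2$. We obtain
\[
n\,\big\||X|^2-\E_\pi|X|^2\big\|_2\lesssim\kappa+\sqrt{\kappa\, n\|H_K\|_2}.
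\]
Combining this with Steps 2 and 3 and $\kappa\leq\Err_K$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cover}]
Theorem~\ref{rate} gives $\widehat V_K/(V+H_K)\to1$ in probability, and $H_K\geq0$. It thus suffices to show that $(f-\E f)/\sqrt V$ is asymptotically standard normal. By \citet{mcleish}, this holds if $\sum_j\E(\Delta_jf)^4=o(V^2)$ and $\Xi=\sum_j(\Delta_jf)^2$ satisfies $\Xi/V\to1$ in probability. The first condition follows from $\|\Delta_jf\|_4\lesssim1/n$.

For the second, note that $\E\Xi=V$, and that $\Xi_k=\sum_j(\Delta_jf^{D_k})^2$ does not depend on $W_k$. We always have $\|\Delta_j(f-f^{D_k})\|_4\lesssim1/n$. For all but $O(1)$ values of $j$, the sets $D_j$ and $D_k$ are disjoint. In that case, Assumption~\ref{a:stable} and \eqref{eq:kill} give
\[
\|\Delta_j(f-f^{D_k})\|_4\lesssim n^{-2}+\sum_{i\in D_k}\|\Delta_j(\phi_i-\phi_i^{D_j})\|_4\lesssim n^{-2}.
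\]
Hence $\|\Xi-\Xi_k\|_2\lesssim n^{-2}$, and $\Var(\Xi)\leq\sum_k\E(\Xi-\Xi_k)^2\lesssim n^{-3}=o(V^2)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:minimax}}
Write $\rho=\rho(G,s)$, and let $\Lambda$ be one plus the maximum degree of $G$, so that $0\preceq L\preceq2\Lambda I$. We first extract a bounded dual solution from \eqref{eq:rho}.

\begin{lemma}\label{dual}
There are a diagonal matrix $\Theta$ and positive semidefinite matrices $Z,Q$ such that $0\preceq\Theta\preceq\Lambda I$, $Z+Q\preceq\Lambda I$, and
\[
\tr\Theta\geq n\rho/2,\qquad \|Z\|_F\leq1,\qquad \tr Q\leq ns^2,\qquad L-\Theta+Z+Q\succeq0.
\]
\end{lemma}
\begin{proof}
Let $F(K)=\tr(LK)+\|K\|_F+ns^2\|K\|_{\op}$. The minimum of $F$ over $K\succeq0$ with all $K_{ii}\geq1$ is still $n\rho$. Indeed, normalizing the Gram vectors $v_i$ of such a $K$ does not increase either matrix norm. Nor does it increase $\tr(LK)$, which is the sum of $|v_i-v_{i'}|^2$ over edges, because projection onto the unit ball is 1-Lipschitz.

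This convex program is strictly feasible, so there are multipliers $\theta_i\geq0$ with
\[
n\rho=\inf_{K\succeq0}\Big\{F(K)+\sum_i\theta_i(1-K_{ii})\Big\}.
\]
As $F$ is positively homogeneous, we get $\sum_i\theta_i=n\rho$ and $\sum_i\theta_iK_{ii}\leq F(K)$ for all $K\succeq0$. Taking $K$ to be the diagonal indicator of $\{i:\theta_i>\Lambda\}$ gives $\sum_i(\theta_i-\Lambda)_+\leq ns^2$. Define $\Theta_{ii}=(\min\{\theta_i,\Lambda\}+s^2)/2$. Then $0\preceq\Theta\preceq\Lambda I$ and $\tr\Theta\geq n\rho/2$. Since $s^2\tr K\leq F(K)$, we also have $\tr(\Theta K)\leq F(K)$, that is,
\begin{equation}\label{eq:dual}
\tr\big((\Theta-L)K\big)\leq\|K\|_F+ns^2\|K\|_{\op}\quad\text{for all }K\succeq0.
\end{equation}

Let $M$ be the positive part of $\Theta-L$, so that $M\preceq\Lambda I$ and $L-\Theta+M\succeq0$. If $\|M\|_F\leq1$, take $Z=M$ and $Q=0$. Otherwise, obtain $Z$ by capping the eigenvalues of $M$ at the level $t>0$ for which $\|Z\|_F=1$, and let $Q=M-Z$. Applying \eqref{eq:dual} to $K=Z$ gives
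\[
1+t\tr Q=\tr\big((\Theta-L)Z\big)\leq1+ns^2t,
\]
so $\tr Q\leq ns^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimax}]
\emph{Upper bound.} With the inputs of Example~\ref{ex:mean}, we have $\E_\pi\phi_i=(\tau_i-\tau)/n$, so $n\|H_K\|_2\leq s^2\|K\|_{\op}$ on $\mathcal P(s)$. Theorems~\ref{main} and~\ref{rate} with \eqref{eq:EK} give $\Risk(G,s)\lesssim\rho(G,s)$. Also, $\Risk_\infty(G)\leq\Risk(G,0)\leq\Risk(G,s)$.

For the lower bounds, we set all potential outcomes under partial exposure to zero. Write
\[
x_i=\frac{T_i}{p_i}-\frac{C_i}{q_i},\qquad z_i=\frac{T_i}{p_i}+\frac{C_i}{q_i},\qquad \sigma_i=T_i-C_i,\qquad \Obs=\{i:\sigma_i\neq0\}.
\]

\emph{Step 1: the parametric rate.} Let $y(1)=y(0)=b$ with $b_i$ i.i.d.\ uniform on $[-1,1]$, so that $n^2V=b'\Cov(x)b$. Given the data, the $b_i$ with $i\notin\Obs$ remain i.i.d. By symmetry, the variables $b_i$, $b_i^2$ and $b_ib_{i'}$ formed from them are uncorrelated. The conditional variance of $n^2V$ is thus at least $\sum_{i\notin\Obs}\Var(x_i)^2\Var(b_i^2)$. We have $\Var(x_i)=1/p_i+1/q_i\geq1$, and $\Pr(i\notin\Obs)\geq\eta$ because $|\N_i|\geq2$. Hence
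\begin{equation}\label{eq:param}
\Risk(G,s)\geq\Risk_\infty(G)\gtrsim n^{-1/2}.
\end{equation}

\emph{Step 2: two priors.} Take $\Theta,Z,Q$ from Lemma~\ref{dual}, and put $E=L-\Theta$ and $\gamma=1/(2\Lambda)$. Let $y(1)=(b+g)/2$ and $y(0)=(b-g)/2$, where $b$ and $g$ are independent centered Gaussian vectors with
\begin{align*}
P_0:&\qquad\Cov(b)=I,&&\Cov(g)=\gamma Q,\\
P_1:&\qquad\Cov(b)=I-\gamma E,&&\Cov(g)=\gamma(Q+E+Z).
\end{align*}
All four matrices are positive semidefinite with bounded operator norm. Under $P_0$, we have $\Var(y_i(w))\leq3/8$, so $\|y_i(w)\|_4\leq1$. Moreover, $\tau_i=g_i$ and $\|n^{-1}\sum_ig_i^2\|_2\leq\sqrt3\,\gamma\tr(Q)/n\leq s^2$. Thus $P_0\in\mathcal P(s)$.

\emph{Step 3: the data are close in law.} Given $\W$, the data amount to the centered Gaussian vector $(b_i+\sigma_ig_i)_{i\in\Obs}$. Let $\sigma=\operatorname{diag}(\sigma_i)$, and let a subscript $\Obs$ denote the principal submatrix. Neighbors in $\Obs$ share a treatment and so have the same $\sigma_i$. Since $E$ is supported on the diagonal and the edges of $G$, this gives $(\sigma E\sigma)_\Obs=E_\Obs$. The covariances of the data under the two priors are therefore
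\[
\Sigma_0=(I+\gamma\sigma Q\sigma)_\Obs\succeq I,\qquad \Sigma_1=\Sigma_0+\gamma(\sigma Z\sigma)_\Obs.
\]
The eigenvalues $\beta_k$ of $\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}$ satisfy $\sum_k\beta_k^2\leq\gamma^2\leq1/4$. The likelihood ratio $\mathcal L$ of the data thus obeys
\begin{equation}\label{eq:chi}
\E_0[\mathcal L^2\mid\W]=\prod_k(1-\beta_k^2)^{-1/2}\leq(3/4)^{-1/2}\leq2.
\end{equation}

\emph{Step 4: the variances are far apart.} Let $V_0$ and $V_1$ be the means of $V$ under $P_0$ and $P_1$. Since $2nf=\sum_i(x_ib_i+z_ig_i)$, the prior mean of $4n^2V$ is $\tr(\Cov(x)\Cov(b))+\tr(\Cov(z)\Cov(g))$. Next, $\Cov(T_i/p_i,C_{i'}/q_{i'})$ equals $-1$ if $\N_i\cap\N_{i'}\neq\emptyset$, and zero otherwise. Hence $\Cov(z)-\Cov(x)=-4\mathcal G$, where $\mathcal G$ is the identity plus the adjacency matrix of $G$. Using $\tr(\mathcal GL)=\one'L\one=0$ and $\tr(\Cov(z)Z)\geq0$, we get
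\begin{equation}\label{eq:gap}
4n^2(V_1-V_0)=\gamma\big[-4\tr(\mathcal GE)+\tr(\Cov(z)Z)\big]\geq4\gamma\tr\Theta\geq2\gamma n\rho.
\end{equation}
Finally, $n^2V$ is a quadratic form in $y\in\mathbb R^{2n}$ whose matrix $\Gamma$ has bounded absolute row sums. For $y\sim N(0,\Sigma)$, its variance is $2\|\Sigma^{1/2}\Gamma\Sigma^{1/2}\|_F^2$. Under either prior, $nV$ therefore has standard deviation $O(n^{-1/2})$.

\emph{Step 5: conclusion for $\Risk(G,s)$.} Let $\widehat V$ be conservative with finite risk. Then $\E_1\widehat V\geq V_1$, and \eqref{eq:chi} gives
\begin{equation}\label{eq:twopoint}
V_1-V_0\leq\E_0\big[\mathcal L(\widehat V-V_0)\big]\leq\sqrt2\,\big(\|\widehat V-V\|_{L^2(P_0)}+\|V-V_0\|_{L^2(P_0)}\big).
\end{equation}
With \eqref{eq:gap}, this shows $\rho\lesssim\Risk(G,s)+n^{-1/2}$. The last term is absorbed by \eqref{eq:param}.

\emph{Step 6: conclusion for $\Risk_\infty(G)$.} Take $s=0$, so that $Q=0$ and $g=0$ under $P_0$. For $R\geq1$, let $y^R$ clip each coordinate of $y$ to $[-R,R]$, and consider the tables $y^R/R$. They are bounded by one, and have zero effects under $P_0$. Their data are a function of the original data, so the new likelihood ratio still has second moment at most two. The coordinates of $y$ are centered Gaussians with bounded variance, and $\Gamma$ has bounded absolute row sums. Under both priors, therefore,
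\[
n\|V(y^R)-V(y)\|_2\lesssim\max_{i,w}\|y^R_i(w)-y_i(w)\|_4\lesssim e^{-cR^2}
\]
for a constant $c>0$. Applying \eqref{eq:twopoint} to the new priors and multiplying by $nR^2$ gives
\[
\rho\lesssim R^2\,\Risk_\infty(G)+n^{-1/2}+e^{-cR^2}.
\]
Choose $R^2$ to be a large constant multiple of $\log(2+1/\rho)$, so that the last term can be moved to the left-hand side. Using \eqref{eq:param} once more concludes the proof.
\end{proof}

\subsection{Proofs for Section~\ref{sec:graphs}}

\begin{proof}[Proof of Proposition~\ref{spectral}]
Let $K$ attain $\rho=\rho(G,s)$. Let $\Pi$ project onto the eigenvectors of $L$ with eigenvalue at most $2\rho$, and let $k\geq1$ be its rank. Then $\tr((I-\Pi)K)\leq\tr(LK)/(2\rho)\leq n/2$, so $\tr(\Pi K)\geq n/2$. This forces $\|K\|_F\geq n/(2\sqrt k)$ and $\|K\|_{\op}\geq n/(2k)$. Hence $k^{-1/2}+s^2n/k\leq2\rho$, and $\rho_\star\leq4\rho$ follows from $\lambda_k\leq2\rho$.

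Conversely, let $k$ attain $\rho_\star$. It is the last index with eigenvalue $\lambda_k$, so the projection $\Pi$ onto the first $k$ eigenvectors commutes with the automorphisms of $G$. If $G$ is vertex-transitive, then $K=(n/k)\Pi$ is a correlation matrix. It satisfies $\tr(LK)\leq n\lambda_k$, $\|K\|_F=n/\sqrt k$ and $\|K\|_{\op}=n/k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{graphs}]
In the lattice model, $G$ joins points at lattice distance at most two, and is vertex-transitive. The eigenvalue of $L$ at the Fourier frequency $\omega\in[-\pi,\pi]^d$ is $\sum_{0<|t|_1\leq2}(1-\cos\ip\omega t)\asymp|\omega|^2$. Hence $\lambda_k\asymp(k/n)^{2/d}$ for $k\geq2$. The minimum defining $\rho_\star$ is attained up to constants at $k/n\asymp\max\{n^{-d/(d+4)},s^{2d/(d+2)}\}$, which gives the first claim. The second follows from $\rho_\star\geq\min\{1,\lambda_2\}$ and Theorem~\ref{minimax}.
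\end{proof}

\begin{proof}[Proof of Proposition~\ref{NJlower}]
Let $c_A=\Pr(S=A)/\lambda$, so that $\sum_{A\ni j}c_A\geq1$ for each $j$. Let $h_A\in\mathbb R^n$ equal one on $\Halo_A$ and $-\nu_A$ elsewhere, where $\nu_A=|\Halo_A|/(n-|\Halo_A|)$. Then $f-f^{(-A)}=h_A'\psi/n$, and so
\[
n^2\NJ=\psi'J\psi,\qquad J=\sum_Ac_Ah_Ah_A'.
\]
Since $A\subseteq\Halo_A$, we have $J_{ii}\geq1$. Put $\beta=\tr(J)/n-1\geq0$.

Let $y(1)=y(0)=b$ with i.i.d.\ random signs $b_i$. Then $\psi_i=x_ib_i$ and
\[
n^2(\NJ-V)=\sum_i\big(J_{ii}x_i^2-\E x_i^2\big)+\sum_{i\neq i'}\big(J_{ii'}x_ix_{i'}-\E[x_ix_{i'}]\big)b_ib_{i'}.
\]
The first sum has mean $n\beta\,\E x_1^2$. Given $\W$, the second sum has mean zero, and the products $b_ib_{i'}$ are orthonormal over unordered pairs. Moreover, $\Var(x_ix_{i'})\gtrsim1$, as $x_ix_{i'}$ equals zero and $1/(p_ip_{i'})$ each with probability bounded below. Thus
\begin{equation}\label{eq:NJrisk}
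n^2\,\E(\NJ-V)^2\gtrsim\beta^2+\frac1{n^2}\sum_{i\neq i'}J_{ii'}^2.
\end{equation}

Define $\operatorname{dist}(i,i')=J_{ii}+J_{i'i'}-2J_{ii'}=\sum_Ac_A(h_A(i)-h_A(i'))^2$. Each $h_A$ takes at most two values, so $\operatorname{dist}$ satisfies the triangle inequality. A lattice edge leaving $\Halo_A$ must start in $\Halo_A\setminus A$, so there are at most $2d\min\{|\Halo_A|-|A|,\,n-|\Halo_A|\}$ such edges. Across each of them, the squared jump of $h_A$ is at most $2+2\nu_A^2$. Summing over lattice edges and using $\sum_Ac_A|A|\geq n$, we obtain
\[
\sum_{\text{edges }\{i,i'\}}\operatorname{dist}(i,i')\leq4d\sum_Ac_A\big(|h_A|^2-|A|\big)\leq4dn\beta.
\]

Let $\ell=\lfloor n^{1/(d+2)}\rfloor$. If $\beta>1/(4d\ell)$, then the right-hand side of \eqref{eq:NJrisk} is $\gtrsim n^{-2/(d+2)}$. Otherwise, for every shift $t$ with $0<|t|_1\leq\ell$, the triangle inequality gives $\sum_i\operatorname{dist}(i,i+t)\leq4d\ell n\beta\leq n$. Hence $\sum_iJ_{i,i+t}\geq n/2$, and so $\sum_iJ_{i,i+t}^2\geq n/4$. For large $n$, there are $\gtrsim\ell^d$ distinct such shifts, and the right-hand side of \eqref{eq:NJrisk} is $\gtrsim\ell^d/n\asymp n^{-2/(d+2)}$. In either case, some fixed sign vector $b$ attains the bound.
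\end{proof}

\end{document}
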